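\documentclass[11pt,twoside,onecolumn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bn}{{\bf n}}
\newcommand{\hx}{\hat{\bf x}}
\newcommand{\E}{{\cal E}}

\title{\bf Finite vacuum energy momentum tensor in (3+1) NC scalar
field theory with commutative time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a free scalar field on a noncommutative (NC) space in the
coherent state approach, with time kept commutative. In $(3+1)$
dimensions we prove that central coordinate commutators always leave at
least a logarithmic divergence in the vacuum energy. A spin dependent
algebra, invariant under translations and rotations, removes the
divergence completely. It gives a finite and isotropic vacuum energy
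momentum tensor in $(d+1)$ dimensions for every $d\ge2$, and it reduces
to the usual NC plane for $d=2$. For $d=3$ we compute the massless tensor
in closed form, show that every localization state of finite variance
gives a finite result, and prove the sharp relation
$\Delta x_i\Delta x_j\ge\theta/4$ for all three pairs of coordinates.
\end{abstract}

\raggedbottom

Supernova observations \cite{cosmo} point to a small positive
cosmological constant, and the zero-point fluctuations of quantum fields
have long been expected to contribute to it \cite{zel}. In local field
theory this contribution is infinite. It is therefore natural to ask
whether a minimal length, such as the one produced by noncommuting
coordinates, can make it finite.

Nicolini \cite{nic} examined this question with the coherent states of
Smailagic and Spallucci \cite{ss1}, keeping time commutative because of
the known difficulties with unitarity \cite{unit}. He found a finite
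vacuum energy in $(2+1)$ dimensions. In $(3+1)$ dimensions one spatial
coordinate remained commutative, so that isotropy was lost and a
quadratic divergence survived. He left open the extension to higher
dimensions, ideally with one parameter $\theta$ for all pairs of
coordinates. The finite four dimensional coherent state results known to
us take other routes. In \cite{dfr,ss2} time is itself noncommutative,
and the finite stress tensor of \cite{rin} rests on the Euclidean
propagator of such a theory. In \cite{gn} a Gaussian weight is carried
over to the counting of three dimensional modes, without an algebra of
three coordinates that produces it. Rotation invariant coherent states
for three NC coordinates were built in \cite{ban}, but their width grows
with the distance from the origin.

In this letter we obtain a finite vacuum energy momentum tensor (EMT)
with commutative time and exact homogeneity and isotropy. We first show
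that in $(3+1)$ dimensions this is impossible with central commutators,
eq.~(\ref{nogo}). We then turn to spin noncommutativity \cite{fal,gks}.
The three dimensional algebra we need is due to Vasyuta \cite{vas}.
According to the account in \cite{vt}, it is known to have a minimal
length and an exactly solvable harmonic oscillator. With positions and
momenta exchanged, the same operators occur in any dimension in the
Landau levels of Li and Wu \cite{lw}. What is new here, to our knowledge,
is the obstruction just mentioned, the field modes (\ref{form}), the
finite EMT (\ref{finite}) and (\ref{value}), the bound (\ref{all}) for
arbitrary localization states, and the sharp uncertainty relation
(\ref{unc}).

We work in $(d+1)$ dimensions with signature $(+,-,\dots,-)$ and
\be
T_{\alpha\beta}=\partial_\alpha\phi\,\partial_\beta\phi
-\tfrac12\eta_{\alpha\beta}
\left(\partial^\mu\phi\,\partial_\mu\phi-m^2\phi^2\right).
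\ee
A point of the NC space is replaced by a state $\rho$ of the coordinate
operators $\hat x_i$, with variance $\Delta^2=\sum_i(\Delta x_i)^2$. By
{\em coherent states} we mean the states that minimize $\Delta^2$. Take
$\rho$ centered at the origin and define its form factor
\be
F(\bk)={\rm Tr}\,\rho\,e^{i\bk\cdot\hx}.
\ee
As in \cite{nic,ss1,dfr}, the field at ${\bf x}$ is defined by averaging
each plane wave in the state $\rho$ translated to ${\bf x}$. The EMT is
built from this averaged field. With $k^0=\omega=\sqrt{\bk^2+m^2}$ and
the usual Fock operators $a(\bk)$,
\be
\phi(x)=\int d\bk\,\left[u(\bk)a(\bk)+u^*(\bk)a^\dagger(\bk)\right],
\qquad
u(\bk)=\frac{F(\bk)\,e^{-ik_\mu x^\mu}}{\sqrt{2(2\pi)^d\omega}}.
\ee
This field evolves unitarily with the ordinary free Hamiltonian. It obeys
the Klein--Gordon equation, so $T_{\alpha\beta}$ is conserved. The term
proportional to $\eta_{\alpha\beta}$ has zero vacuum expectation value on
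each mode, and hence
\be
\langle0|T_{\alpha\beta}|0\rangle=\frac{1}{2(2\pi)^d}\int d\bk\;
\frac{k_\alpha k_\beta}{\omega}\,|F(\bk)|^2 .\label{vev}
\ee
No component exceeds the energy density $\E=\langle0|T_{00}|0\rangle$ in
modulus, so it is enough to control $\E$. On the plane
$[\hat x_1,\hat x_2]=i\theta$ the operator $\hx^2$ is an oscillator
Hamiltonian. Its ground state has $\Delta^2=\theta$ and
$F=e^{-\theta\bk^2/4}$, which is the case solved in \cite{nic}.

Two natural attempts to reach $(3+1)$ dimensions fail. The first,
suggested in \cite{nic}, is to set the totally antisymmetrized product
$[\hat x_0,\hat x_1,\hat x_2,\hat x_3]$ equal to a nonzero constant. If
$\hat x_0$ commutes with the other coordinates, its four possible
positions in a product contribute with alternating signs, and the bracket
vanishes.

The second is to let the NC plane fluctuate, in the spirit of
\cite{dfr,ccz}:
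\be
[\hat x_i,\hat x_j]=i\theta\,\epsilon_{ijk}n_k .\label{central}
\ee
Here $\bn$ is a unit vector of central operators, and the relations are
understood in their exponentiated (Weyl) form. Then $\xi=\bn\cdot\hx$ is
central too. Every state is therefore a mixture, over the values of
$(\bn,\xi)$, of states of the NC plane orthogonal to $\bn$. For a
centered state,
$\Delta^2=\langle\xi^2\rangle+\langle\hx_\perp^2\rangle\ge\theta$.
Equality holds exactly when $\xi=0$ and almost every plane is in its
ground state. The most general coherent state thus has
\be
F(\bk)=\int dQ(\bn)\;e^{-\theta|\bk\times\bn|^2/4}
\ee
for some probability measure $Q$ on the sphere. Whatever $Q$ is, the
average of $F$ over the directions of $\bk$ at fixed $k=|\bk|$ is
\be
\bar F(k)=\int_0^1dt\;e^{-\theta k^2(1-t^2)/4}\;\ge\;
\frac{2}{\theta k^2}\left(1-e^{-\theta k^2/2}\right),
\ee
where we used $1-t^2\le2(1-t)$. The angular average of $|F|^2$ is at
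least $\bar F^2$, and $\omega\ge k$. The modes with $k<K$ then contribute
\be
\E_{k<K}\;\ge\;\frac{1}{\pi^2\theta^2}\int_0^K\frac{dk}{k}
\left(1-e^{-\theta k^2/2}\right)^2
=\frac{\ln(K\sqrt\theta)+O(1)}{\pi^2\theta^2}.\label{nogo}
\ee
So {\em no coherent state of (\ref{central}) gives a finite vacuum
energy}. For uniform $Q$ one has $F=\bar F\sim2/(\theta k^2)$, and the
leading term of (\ref{nogo}) is attained. The quadratic divergence of
\cite{nic} can thus be lowered to a logarithmic one, but no further.
Making $\theta$ a central variable as well does not help, since a state
of least variance is concentrated where $\theta$ is smallest.

We must therefore allow commutators that are not central. Let $q_i,p_i$
be $d$ canonical pairs, and let $\gamma_i$ be Hermitian Clifford
matrices, with $\gamma_i\gamma_j=\delta_{ij}+i\Sigma_{ij}$ and
$\Sigma_{ij}=-\Sigma_{ji}$. On spinor valued wave functions we set
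\be
\hat x_i=q_i-\frac\theta2\,\Sigma_{ij}\,p_j .\label{coord}
\ee
The spinor index belongs to the geometry, and $\phi$ remains a one
component field. The commuting operators $p_i$ generate translations,
since $[\hat x_i,p_j]=i\delta_{ij}$. The operators
$q_ip_j-q_jp_i+\frac12\Sigma_{ij}$ rotate $\hx$ as a vector. For $d=2$
one has $[\hat x_1,\hat x_2]=i\theta\sigma_3$, which is the usual NC
plane with either orientation. For $d=3$ we take $\gamma_i=\sigma_i$, so
that $\hx=\bq+\frac\theta2\boldsymbol\sigma\times\bp$ and
\be
[\hat x_i,\hat x_j]=i\theta\,\epsilon_{ijk}
\left(\sigma_k+\frac\theta2\,p_k\,\boldsymbol\sigma\cdot\bp\right).
\label{alg}
\ee
Up to the normalization of $\theta$, this is the algebra of \cite{vas},
eq.~(6) of \cite{vt}. We derive operator inequalities on Schwartz
functions. They extend to all states of finite variance by cutting off
and mollifying in momentum space, where $\hat x_i$ is
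$i\partial/\partial p_i$ plus a smooth matrix.

To find the coherent states, we square (\ref{coord}):
\be
\hx^2=\bq^2+\frac{d-1}{4}\,\theta^2\bp^2-\theta\,\Sigma_{ij}q_ip_j .
\ee
This is an oscillator with spin-orbit coupling, as in \cite{vas,lw}. For
any $s>0$ define
\be
\alpha_i=\frac{q_i+isp_i}{\sqrt{2s}},\qquad
N_s=\alpha_i^\dagger\alpha_i=\frac{\bq^2+s^2\bp^2}{2s}-\frac d2,\qquad
G_s=\gamma_i\alpha_i .
\ee
The Clifford relations give $G_s^\dagger G_s=N_s-\Sigma_{ij}q_ip_j$,
which lets us eliminate the spin-orbit term. The choices
$s=s_0\equiv\frac\theta2\sqrt{d-1}$ and $s=\theta/2$ yield respectively
\begin{align}
\hx^2&=d\,s_0+(2s_0-\theta)N_{s_0}+\theta\,G_{s_0}^\dagger G_{s_0},
\label{id1}\\
\hx^2&=\frac{d\,\theta}{2}+\frac{d-2}{4}\,\theta^2\bp^2
+\theta\,G_{\theta/2}^\dagger G_{\theta/2}.\label{id2}
\end{align}
Any state can be centered by a translation, so (\ref{id1}) implies
$\Delta^2\ge d\,s_0$. Equality holds for the Gaussian $e^{-s_0\bp^2/2}$
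times an arbitrary, pure or mixed, spin state. For $d\ge3$ we have
$2s_0>\theta$, and these are the only centered coherent states.

We can now compute the modes. In
$\bk\cdot\hx=\bk\cdot\bq-\frac\theta2k_i\Sigma_{ij}p_j$ the second term
contains only the part $\bp_\perp$ of $\bp$ orthogonal to $\bk$. The two
terms commute and the exponential factorizes, as it does for the
relativistic algebra of \cite{gks}. Since
$(k_i\Sigma_{ij}p_j)^2=k^2p_\perp^2$,
\be
e^{i\bk\cdot\hx}=e^{i\bk\cdot\bq}\left[\cos\frac{\theta kp_\perp}{2}
-i\,\frac{k_i\Sigma_{ij}p_j}{kp_\perp}\,\sin\frac{\theta kp_\perp}{2}
\right].\label{wave}
\ee
The Gaussian is a product of a longitudinal and a transverse factor. The
first gives $\langle e^{i\bk\cdot\bq}\rangle=e^{-s_0k^2/4}$. In the
second, the sine term is odd in $\bp_\perp$ and drops out, together with
all dependence on the spin state. We expand the cosine and use
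$\langle p_\perp^{2n}\rangle=(\frac{d-1}{2})_n\,s_0^{-n}$ and
$(2n)!=4^nn!\,(\frac12)_n$, where $(a)_n$ is the Pochhammer symbol. The
result is
\be
F(k)=e^{-s_0k^2/4}\left\langle\cos\frac{\theta kp_\perp}{2}\right\rangle
=e^{-s_0k^2/4}\;
{}_1F_1\!\left(\frac{d-1}{2};\frac12;-\frac{\theta^2k^2}{16s_0}\right).
\label{form}
\ee
For $d=2$ each factor equals $e^{-\theta k^2/8}$, and we recover the
modes of \cite{nic,ss1}. For every $d\ge2$ the form factor is isotropic
and satisfies $|F|\le e^{-s_0k^2/4}$. By (\ref{vev}), for any mass,
\be
\begin{gathered}
\langle0|T_{\alpha\beta}|0\rangle
={\rm diag}(\E_\theta,P_\theta,\dots,P_\theta),\\
0<d\,P_\theta\le\E_\theta\le
\frac{1}{2(2\pi)^d}\int d\bk\;\omega\,e^{-s_0k^2/2}<\infty ,
\end{gathered}\label{finite}
\ee
with $d\,P_\theta=\E_\theta$ when $m=0$. {\em The whole vacuum EMT is
finite, with no subtraction, and is the same for all coherent states.}

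In $(3+1)$ dimensions the massless integral is elementary. Put
$v^2=\theta k^2/(8\sqrt2)$ and introduce Dawson's function
$D(v)=v\int_0^1dt\,e^{-v^2(1-t^2)}$, which satisfies $D'=1-2vD$
\cite{as}. Then (\ref{form}) reads $F=e^{-2v^2}[1-2vD(v)]$, and
\be
\E_\theta=\frac{32}{\pi^2\theta^2}\int_0^\infty dv\;v^2
\sqrt{v^2+\frac{\theta m^2}{8\sqrt2}}\;e^{-4v^2}\,[1-2vD(v)]^2 .
\label{massive}
\ee
For $m=0$ we need two auxiliary integrals,
\begin{align}
A(z)&=\int_0^\infty dv\,e^{-zv^2}D=\frac12\int_0^1\frac{dt}{z+1-t^2}
=\frac{1}{2\sqrt{z+1}}\,{\rm artanh}\frac{1}{\sqrt{z+1}},\\
B(z)&=\int_0^\infty dv\,v\,e^{-zv^2}D^2=\frac{A(z)}{z+2}.
\end{align}
The second follows by integrating $(D^2)'=2D-4vD^2$ against $e^{-zv^2}$.
The integral in (\ref{massive}) is $\frac1{32}-4A''(4)+4B''(4)$. From
$A'=-\frac{A}{2(z+1)}-\frac{1}{4z(z+1)}$ we find, at $z=4$,
\be
A'=-\frac{A}{10}-\frac1{80},\qquad
A''=\frac{3A}{100}+\frac{11}{1600},\qquad
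B''=\frac{A''}{6}-\frac{A'}{18}+\frac{A}{108}.
\ee
The integral therefore equals $(3-11A(4))/270$, where
$A(4)=\frac{1}{2\sqrt5}\ln\frac{1+\sqrt5}{2}$. We arrive at
\be
\E_\theta=3P_\theta=\frac{8}{135\,\pi^2\theta^2}
\left(6-\frac{11}{\sqrt5}\,\ln\frac{1+\sqrt5}{2}\right)
\simeq\frac{0.0218}{\theta^2}.\label{value}
\ee

One may suspect that finiteness depends on the smoothness of the
Gaussian. For $d=3$, which we assume from now on, it does not. By
(\ref{wave}), $e^{i\bk\cdot\hx}$ is a unitary matrix followed by a shift
of $\bp$. Any normalized spinor $\psi(\bp)$ therefore has
$|F(\bk)|\le\int d\bp\,|\psi(\bp+\bk)||\psi(\bp)|$. We apply the
Cauchy--Schwarz inequality with power weights, a standard device for
convolution estimates (see e.g.\ \cite{beck}). With
$H(\bp)=\bp^2|\psi(\bp)|^2$ and the classical integral
$\int d\bp\,|\bp|^{-2}|\bp+\bk|^{-2}=\pi^3/k$, it gives
\be
|F(\bk)|^2\le\frac{\pi^3}{k}\int d\bp\;H(\bp+\bk)H(\bp).
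\ee
Multiplying by $k$ and integrating, we get
\be
\left(\int d\bk\;k\,|F|^2\right)^{1/2}\le\pi^{3/2}\langle\bp^2\rangle .
\ee
The left side is a norm of $F$ and the right side is linear in the state,
so the inequality holds for mixed states too. Finally, (\ref{id2}) gives
$\langle\bp^2\rangle\le4(\Delta^2-\frac32\theta)/\theta^2$. Inserting
this in (\ref{vev}), we obtain
\be
\E\big|_{m=0}\le\frac{(\Delta^2-\frac32\theta)^2}{\theta^4},\qquad
\E\le\sqrt2\left[\frac{(\Delta^2-\frac32\theta)^2}{\theta^4}
+\frac{m^4}{12\pi^2}\right].\label{all}
\ee
For the second bound we used $\omega\le\sqrt2\max(k,m)$, and $|F|\le1$ on
$k\le m$. Hence {\em every localization state of finite variance gives a
finite vacuum EMT}. For the algebra (\ref{central}) this fails even at
minimal variance.

It remains to see whether each pair of coordinates is fuzzy on the same
scale, as asked in \cite{nic}. The usual commutator inequality does not
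settle this, because the right side of (\ref{alg}) can have zero mean. We
shall prove that every state of finite variance satisfies
\be
\Delta x_i\,\Delta x_j\ge\frac\theta4\qquad(i\ne j),\label{unc}
\ee
and that the constant is the best possible. In particular there is a
minimal volume, $\Delta x_1\Delta x_2\Delta x_3\ge\theta^{3/2}/8$.

By symmetry it suffices to take a centered state and the pair
\be
\hat x_1=q_1+\tfrac\theta2(\sigma_2p_3-\sigma_3p_2),\qquad
\hat x_2=q_2+\tfrac\theta2(\sigma_3p_1-\sigma_1p_3).
\ee
Both commute with $p_3$, which we may treat as a number. For $\lambda>0$
let
\be
Z=\lambda\,\sigma_2\hat x_1+\lambda^{-1}\sigma_1\hat x_2
=\tfrac\theta2(\lambda-\lambda^{-1})p_3
+\sqrt\theta\,(\sigma_2c_1^\dagger+\sigma_1c_2^\dagger).
\ee
Here $\sqrt\theta\,c_1^\dagger=\lambda q_1-i\theta p_1/(2\lambda)$ and
$\sqrt\theta\,c_2^\dagger=q_2/\lambda-i\theta\lambda p_2/2$ define two
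independent creation operators. In terms of
$b_\pm^\dagger=(c_2^\dagger\mp ic_1^\dagger)/\sqrt2$,
\be
Z=\sqrt{2\theta}\,(r+W),\qquad
W=\begin{pmatrix}0&b_+^\dagger\\ b_-^\dagger&0\end{pmatrix},
\ee
with $r$ real. Under $W$ the basis $|{\rm spin};n_+,n_-\rangle$ splits
into chains $e_0,e_1,\dots$, which start from
$|\!\downarrow;\nu,0\rangle$ or $|\!\uparrow;0,\nu\rangle$ with
$\nu=0,1,\dots$. On each chain
\be
We_j=w_je_{j+1},\qquad w_{2n}^2=n+\nu+1,\qquad w_{2n+1}^2=n+1 .
\ee
Let $f=\sum_jf_je_j$ and $g=r^2$. For any positive numbers $t_j$ we have
$2|r|w_j|f_jf_{j+1}|\le gt_j|f_j|^2+w_j^2|f_{j+1}|^2/t_j$. It follows
that
\be
\|(r+W)f\|^2\ge\sum_jC_j|f_j|^2,\qquad
C_j=w_j^2+g-gt_j-\frac{w_{j-1}^2}{t_{j-1}},
\ee
where the last term is absent for $j=0$. Put $\mu=\nu+\frac12$,
$h=g-\frac12$ and $\varepsilon_n=1/[2(n+g+1)]$, and choose
\be
\begin{aligned}
t_{2n}&=1+\frac{\mu}{Y_n},&\quad
Y_n&=n+g+(n+1)\varepsilon_n&\quad&(n\ge0),\\
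\frac{1}{t_{2n-1}}&=1+\frac{\mu}{X_n},&
X_n&=n+h+\frac{n}{2(n+h)}&&(n\ge1).
\end{aligned}
\ee
All $X_n$ and $Y_n$ are positive. Substitution gives
\be
\begin{aligned}
C_{2n}&=\frac12+\mu\left(1-\frac{g}{Y_n}-\frac{n}{X_n}\right),\\
C_{2n+1}&=\frac12+\mu\left(\frac{g}{X_{n+1}+\mu}
-\frac{Y_n-n-\frac12}{Y_n+\mu}\right).
\end{aligned}
\ee
For $n=0$ the first bracket is $1-g/Y_0>0$. For $n\ge1$ it is positive
because
\be
(X_n-n)(Y_n-g)-ng=\frac{2h^2-nh+n^2+n}{4(n+h)(n+g+1)}>0 .
\ee
The second bracket is nonnegative because
\be
Y_n-n-\tfrac12=g(1-\varepsilon_n),\qquad
Y_n+\mu-(1-\varepsilon_n)(X_{n+1}+\mu)=\nu\,\varepsilon_n\ge0 .
\ee
Thus $C_j\ge\frac12$ for all $j$, $\nu$ and $r$, which means
$Z^\dagger Z\ge\theta$. The triangle inequality for the Hilbert--Schmidt
norm of $Z\rho^{1/2}$ now gives
$\sqrt\theta\le\lambda\Delta x_1+\Delta x_2/\lambda$. Minimizing over
$\lambda$ proves (\ref{unc}).

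To see that the constant is sharp, use units with $\theta=1$. For
$p_3>0$, let $\chi(p_2,p_3)$ be a smooth unit eigenspinor of
$\sigma_2p_3-\sigma_3p_2$ with eigenvalue $R=\sqrt{p_2^2+p_3^2}$. Take
\be
\psi(\bp)=\varphi_1(p_1)\,\varphi_2(p_2)\,\varphi_3(p_3)\,
e^{ip_1R/2}\,\chi(p_2,p_3),
\ee
with normalized factors. Here $\varphi_1$ is a centered Gaussian with
$\|p_1\varphi_1\|=L$, $\varphi_2$ is a smooth bump rescaled to
$|p_2|\le L^{-1/2}$, and $\varphi_3$ is a fixed smooth bump on $[1,2]$.
The derivative of the phase cancels the spin term of $\hat x_1$, so that
$\|\hat x_1\psi\|=\|\varphi_1'\|=1/(2L)$. For large $L$ we have
$\|q_2\psi\|=O(L^{1/2})$, and hence
$\|\hat x_2\psi\|\le L/2+O(L^{1/2})$. Since
$\Delta x_i\le\|\hat x_i\psi\|$, the product $\Delta x_1\Delta x_2$ tends
to $1/4$.

To summarize, the coherent state calculation of the vacuum EMT extends
from the plane to every higher dimension without quantizing time and
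without selecting a direction in space. In $(3+1)$ dimensions this
requires noncentral commutators. With the algebra (\ref{alg}) the
quadratic divergence of \cite{nic} is replaced by the finite values
(\ref{massive}) and (\ref{value}). These results do not explain the
observed cosmological constant. As in $(2+1)$ dimensions, the
construction selects a rest frame. Moreover (\ref{vev}) has positive
energy and positive pressure for every form factor, so it is never
proportional to $\eta_{\alpha\beta}$, a feature familiar from ordinary
momentum cut-offs \cite{akh}. Interacting fields and curved backgrounds
are not treated here. The modes (\ref{form}), which are damped in all
directions, offer a starting point for both.

\end{document}
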